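# The minimax oracle complexity of distributionally robust convex optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy, Carmon, Duchi and Sidford minimize the worst-case expectation of a convex Lipschitz loss over a $\chi^2$ ball of radius $\rho$ with $\tilde O(\rho\epsilon^{-3})$ stochastic gradients. They leave open the gap to the lower bound $\Omega(\rho\epsilon^{-2})$. We show that the complexity is $\Theta((1+\rho)\epsilon^{-2})$, with no logarithmic factor. More generally, we determine the minimax error for every $\phi$-divergence ball, radius and sample size, up to universal constants. The optimal algorithm uses one sample per step and two scalar multipliers. The same formula gives the complexity of every law-invariant coherent risk measure, up to logarithmic factors that cannot all be removed.

## 1. Problem and results

### Setting

Let $X\subset\mathbb R^d$ be compact and convex, with Euclidean diameter $R>0$. An instance is a distribution $P$ and a loss $\ell(x;s)\in[0,B]$ that is convex and $G$-Lipschitz in $x$. An oracle call at $x$ draws a fresh $S\sim P$ and returns $\ell(x;S)$ and a subgradient of norm at most $G$. Put $M=\max\{B,GR\}$.

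Let $\phi,\psi:[0,\infty)\to[0,\infty]$ be convex and lower semicontinuous, with $\phi(1)=\psi(1)=0$, and let $\rho>0$. Following [1], we minimize

$$
L(x)=\sup\Big\{\mathbb E[r\,\ell(x;S)-\psi(r)]\ :\ r=r(S)\ge0,\ \mathbb Er=1,\ \mathbb E\phi(r)\le\rho\Big\}. \tag{1}
$$

Here $r=dQ/dP$, and $\mathbb E\phi(r)=D_\phi(Q,P)$ is the $\phi$-divergence. The case $\psi=0$ is a divergence ball.

Write $L^*=\min_XL$. The minimax error $\mathrm{err}_n$ is the infimum, over randomized algorithms making at most $n$ calls, of the worst-case value of $\mathbb EL(\hat x)-L^*$.

### Previous results

In this subsection $B=GR=1$.

To my knowledge, the best guarantees that are independent of the dimension and of the support size of $P$ are those of Levy et al. [1]:

- For the $\chi^2$ ball they obtain $\tilde O(\rho\epsilon^{-3})$ calls, and they pose the optimal rate as an open problem.
- For CVaR and for the $\chi^2$ penalty they are optimal up to a squared logarithm.

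Duchi and Namkoong [2] prove the $\Omega(\rho\epsilon^{-2})$ lower bound and lower bounds for Cressie–Read balls. Their upper bounds for optimization depend on the dimension.

Later work treats related problems.

- Carmon and Hausler [3] use $\tilde O(N\epsilon^{-2/3}+\epsilon^{-2})$ calls for finite sums of $N$ losses.
- Qi et al. [4] treat KL balls with the Lagrange multiplier bounded away from zero. Their constants are exponential in the reciprocal of that bound.
- Zhang et al. [5] find stationary points for nonconvex losses over Cressie–Read balls.
- Li [6] studies estimation of the robust risk of one fixed random variable, for general $\phi$. His upper and lower bounds match for the common divergences.

### New results

Put $h(0)=0$ and $h(1)=1$. For $0<p<1$, define

$$
h(p)=\sup\big\{q:\ D_\phi(\mathrm{Ber}(q),\mathrm{Ber}(p))\le\rho,\ \ D_\psi(\mathrm{Ber}(q),\mathrm{Ber}(p))\le B\big\}.
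$$

For a divergence ball, $h(p)$ is the worst-case probability of an event of nominal probability $p$. Our rate is

$$
\omega_n=\sup_{0<p\le1}\ h(p)\min\Big\{1,\frac1{\sqrt{np}}\Big\}. \tag{2}
$$

Directly from (2), $n^{-1/2}\le\omega_n\le1$, and $\sqrt n\,\omega_n$ is nondecreasing in $n$.

**Theorem 1.** For all $\phi,\psi,\rho,X$ and $n\ge1$:

(a) The algorithm of Section 2 achieves $\mathbb EL(\hat x)-L^*\le104\,M\omega_n$.

(b) If $\psi=0$, then $\mathrm{err}_n\ge\frac1{34}\min\{B,GR\}\,\omega_n$. This holds even for algorithms that know $\ell$ and observe the samples.

So when $B\asymp GR$, every divergence ball has $\mathrm{err}_n\asymp GR\,\omega_n$.

The table gives the resulting numbers of calls for $B=GR=1$ and small $\epsilon$. Here $k_*=k/(k-1)$ and $c\ge2$, and constants in the Cressie–Read row may depend on $k$. The calculations are in Section 6.

| Objective | From [1] | This paper |
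|---|---|---|
| $\chi^2$ ball, $\phi=\frac12(r-1)^2$ | $\tilde O(\rho\epsilon^{-3}+\epsilon^{-2})$ | $\Theta((1+\rho)\epsilon^{-2})$ |
| Cressie–Read ball $\mathbb Er^k\le c^k$, $1<k<2$ | $O_c(\epsilon^{-k_*-2})$, by mini-batching | $\Theta(c^{k_*}\epsilon^{-k_*})$ |
| CVaR at level $\alpha$ | $O(\alpha^{-1}\epsilon^{-2}\log^2\frac1{\alpha\epsilon})$ | $\Theta(\alpha^{-1}\epsilon^{-2})$ |
| $\chi^2$ penalty, weight $\nu\le1$ | $O(\nu^{-1}\epsilon^{-2}\log^2\frac1{\nu\epsilon})$ | $O(\nu^{-1}\epsilon^{-2})$, matching [1, Thm. 3] |
| KL ball, fixed $\rho$ | none | $\exp(\Theta(\rho/\epsilon))$ |

For the $\chi^2$ ball we also settle the case $B\gg GR$. In contrast with minimizing an expectation, the range of the loss enters the rate.

**Theorem 2.** For the $\chi^2$ ball with $\rho\ge1$ and $B\ge GR$,

$$
\tfrac1{192}\min\{GR,\,B\sqrt{\rho/n}\}\ \le\ \mathrm{err}_n\ \le\ 181\min\{GR,\,B\sqrt{\rho/n}\}.
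$$

Finally, by Kusuoka's representation [7], a law-invariant coherent risk measure acts on bounded $Z\ge0$ as

$$
\mathcal R(Z)=\sup_{g\in\mathcal G}\mathcal R_g(Z),\qquad \mathcal R_g(Z)=\int_0^\infty g(\mathbb P(Z>z))\,dz. \tag{3}
$$

Here $\mathcal G$ is a convex set of concave nondecreasing functions on $[0,1]$ with $g(0)=0$ and $g(1)=1$. We take (3) as the definition.

**Theorem 3.** Let $L(x)=\mathcal R(\ell(x;S))$, and define $\omega_n$ by (2) with $h=\sup_{g\in\mathcal G}g$.

(a) The lower bound of Theorem 1(b) holds.

(b) For $m=2^J$ with $J\ge2$, an algorithm making at most $4mJ^5$ calls has expected error at most $CM\omega_m$, where $C$ is universal.

(c) For $\mathcal G=\{p\mapsto\sqrt p\}$ we have $\omega_n=n^{-1/2}$. Yet for each $n$ there is a domain, with $B=GR$, on which $\mathrm{err}_n=\Omega(M\sqrt{\log(2n)/n})$.

For example, the mean upper semideviation of order $k$ has complexity $\tilde\Theta(\epsilon^{-\max\{2,k\}})$ in our model. Jia, Lan and Zhang [8] obtain $\tilde O(\epsilon^{-2k})$ in the worst case. They assume only moment bounds, so their problem class is larger.

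## 2. The algorithm

Divide $\ell$ and $\psi$ by $M$, divide $\phi$ by $\rho$, and divide $x$ by $R$. This does not change $h$. In Sections 2 and 3 we therefore assume $R=\rho=1$ and $B,G\le1$. Define

$$
H(z,\eta,\lambda;r)=rz-\psi(r)+\eta(1-r)+\lambda(1-\phi(r)).
$$

**One epoch** of length $m$ uses the step size $\gamma=1/(m\omega_m)$. It starts from any $x_1\in X$, any $\eta_1\in[0,1]$, and a prescribed $\lambda_1\in(0,1]$.

For $t=1,\dots,m$, query $x_t$ to obtain $z_t=\ell(x_t;S_t)$ and a subgradient $\nabla_t$. With $\Pi$ denoting Euclidean projection, set

$$
\begin{aligned}
r_t&=\operatorname*{argmax}_{r\ge0}\ \big\{H(z_t,\eta_t,\lambda_t;r)-3\gamma(r-1)^2\big\},\\
x_{t+1}&=\Pi_X(x_t-\gamma r_t\nabla_t),\\
\eta_{t+1}&=\Pi_{[0,1]}(\eta_t+\gamma(r_t-1)),\\
\lambda_{t+1}&=\min\Big\{1,\ \frac{\lambda_t}{1+\gamma\lambda_t(1-\phi(r_t))}\Big\}.
\end{aligned}
$$

The epoch returns the averages $\bar x$ and $\bar\lambda$ over $t=1,\dots,m$.

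**The full algorithm** runs epochs of lengths $1,2,4,\dots$ while the budget allows. The first epoch has $\lambda_1=1$. Each later epoch has $\lambda_1=\min\{1,8\bar\lambda\}$, with $\bar\lambda$ from the preceding epoch. The output is $\bar x$ from the last complete epoch.

The scalar problem defining $r_t$ is strongly concave and upper semicontinuous, so it has a unique solution. For a $\chi^2$ ball of original radius $\rho$,

$$
r_t=\Big(1+\frac{z_t-\eta_t}{\lambda_t/\rho+6\gamma}\Big)_+.
$$

The quadratic damping of $r_t$ is related to stochastic prox-linear methods [9]. Meng and Gower [10] apply those methods to CVaR, with an $\alpha^{-2}\epsilon^{-2}$ guarantee. The multiplier updates resemble dual mirror descent for online allocation [11].

The analysis has three ingredients:

1. The damping cancels the second-order terms of all three updates, so we never need to bound the variance of $r_t$.
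2. The log-barrier update for $\lambda$ contributes a second-order term of size $(r_t-1)^2$, whatever $\phi$ is.
3. Inflating $\lambda$ between epochs removes the logarithm that a log barrier normally costs.

## 3. Proof of Theorem 1(a)

### 3.1 Duality

Write $\ell_x=\ell(x;S)$. Let $\mathcal W$ be the convex set of functions $r(S)\ge0$ for which $r$, $\phi(r)$ and $\psi(r)$ are integrable. For $\lambda\ge0$, put

$$
f(x,\lambda)=\sup\{\mathbb EH(\ell_x,0,\lambda;r):\ r\in\mathcal W,\ \mathbb Er=1\}.
$$

This function is jointly convex and lower semicontinuous, and $\lambda\le f(x,\lambda)\le1+\lambda$.

As in [1, 5], we consider a floor $a\ge0$ on the multiplier. We use it only in the analysis. The constraint $\mathbb E\phi(r)\le1$ has the Slater point $r\equiv1$, so Lagrange duality gives

$$
L_a(x):=\min_{\lambda\ge a}f(x,\lambda)=\sup_{r\in\mathcal U}\mathbb EH(\ell_x,0,a;r), \tag{4}
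$$

where

$$
\mathcal U=\{r\in\mathcal W:\ \mathbb Er=1,\ \mathbb E\phi(r)\le1,\ \mathbb E\psi(r)\le B\}.
$$

The constraint $\mathbb E\psi(r)\le B$ can be included because any $r$ violating it is worse than $r\equiv1$. In particular, $L_a\ge L_0=L$.

Let $\lambda^*$ minimize the convex function $\bar f(\lambda)=\min_xf(x,\lambda)$. Then $\lambda^*\le\bar f(\lambda^*)=L^*\le1$. Define the cost of the floor by

$$
e(a)=\min_xL_a(x)-L^*=\bar f(\max\{a,\lambda^*\})-L^*.
$$

The function $e$ is convex and nonnegative, with $e(0)=0$ and $e(1)\le2$.

**Lemma 1.** For every $x\in X$ and $u\ge0$ there is $\eta\in[0,1]$ such that $\mathbb EH(\ell_x,\eta,u;r)\le f(x,u)$ for all $r\in\mathcal W$.

*Proof.* Let $v(s)=\sup\{\mathbb EH(\ell_x,0,u;r):r\in\mathcal W,\ \mathbb Er=s\}$. This function is concave, and $v(1)=f(x,u)$. Note that moving $r$ toward $1$ increases neither $\phi(r)$ nor $\psi(r)$.

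If $\mathbb Er=s<1$, replace $r$ by $\max\{r,c\}$, with $c\le1$ chosen so that the mean is one. Since $\ell_x\ge0$, this shows $v(s)\le v(1)$.

If $s>1$, replace $r$ by $\min\{r,c\}$, with $c\ge1$ chosen so that the mean is one. Since $\ell_x\le1$, this shows $v(s)\le v(1)+s-1$.

Hence $\eta=\max\{0,\sup_{s>1}\frac{v(s)-v(1)}{s-1}\}$ lies in $[0,1]$. The inequality $v(s)\le v(1)+\eta(s-1)$ holds for $s>1$ by the definition of $\eta$. For $s<1$ it follows from concavity and $v(s)\le v(1)$. This is the claim. ∎

### 3.2 The size of feasible weights

**Lemma 2.** If $r\in\mathcal U$ and $\gamma=1/(m\omega_m)$, then $\mathbb E\min\{r,\gamma r^2\}\le5\omega_m$.

*Proof.* The mean of an integrable random vector lies in the convex hull of its range. Apply this fact and Carathéodory's theorem to

$$
\big(r,\ \phi(r),\ \psi(r),\ \min\{r,\gamma r^2\}\big)\in\mathbb R^4.
$$

Without changing these four means, we may assume that $r$ takes at most five values $t_i$, with probabilities $p_i>0$.

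Put $q_i=p_it_i$. Merging all atoms other than the $i$th and applying Jensen's inequality gives

$$
q_i\le h(p_i)\le\omega_m\max\{1,\sqrt{mp_i}\}.
$$

So either $q_i\le\omega_m$ or $\gamma q_i^2/p_i\le\gamma m\omega_m^2=\omega_m$. The contribution of atom $i$ is $\min\{q_i,\gamma q_i^2/p_i\}$, which is therefore at most $\omega_m$. ∎

### 3.3 One epoch

For $u,\lambda>0$, let

$$
V(u,\lambda)=u/\lambda-1-\log(u/\lambda)\ge0.
$$

Since $\log y\le y/2$, we have $u/\lambda\le2V(u,\lambda)+2$.

**Lemma 3.** Consider an epoch of length $m$ with a fixed starting point, and write $\omega=\omega_m$. Fix $a\in(0,1]$, and put

$$
u=\max\{a,\lambda^*\},\qquad K=21+V(u,\lambda_1)+e(a)/\omega.
$$

Then

$$
\mathbb EL(\bar x)-L^*\le K\omega,\qquad \mathbb E\,e(\bar\lambda)\le K\omega,\qquad \mathbb E[\lambda^*/\bar\lambda]\le2K+2.
$$

*Proof.* Note that $\gamma\le\omega\le1$. Choose $x$ with $f(x,u)=L^*+e(a)$, and take $\eta$ from Lemma 1. Define

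$$
\Phi_t=\tfrac12\|x_t-x\|^2+\tfrac12(\eta_t-\eta)^2+V(u,\lambda_t).
$$

*Step 1: the update is well defined.* Comparing $r_t$ with $r=1$ gives

$$
\psi(r_t)+\lambda_t\phi(r_t)+3\gamma(r_t-1)^2\le(r_t-1)(z_t-\eta_t)\le|r_t-1|. \tag{5}
$$

Thus $\lambda_t\phi(r_t)\le|r_t-1|\le1/(3\gamma)$. Put $y_t=\gamma\lambda_t(1-\phi(r_t))$. Then

$$
y_t\ge-\tfrac13,\qquad y_t^2\le\gamma^2\big(1+(r_t-1)^2\big).
$$

In particular $\lambda_{t+1}\in(0,1]$.

*Step 2: a pathwise inequality.* Because $u\le1$, capping the new multiplier at $1$ does not increase $V(u,\cdot)$. Using $\log(1+y)\ge y-y^2$ for $y\ge-1/2$, we get

$$
V(u,\lambda_{t+1})-V(u,\lambda_t)\le\frac{uy_t}{\lambda_t}-\log(1+y_t)\le\gamma(u-\lambda_t)(1-\phi(r_t))+y_t^2.
$$

Projections are nonexpansive, $\ell$ is convex, and $r_t\ge0$. Hence

$$
\begin{aligned}
\tfrac12\|x_{t+1}-x\|^2-\tfrac12\|x_t-x\|^2&\le\gamma r_t(\ell(x;S_t)-z_t)+\tfrac12\gamma^2r_t^2,\\
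\tfrac12(\eta_{t+1}-\eta)^2-\tfrac12(\eta_t-\eta)^2&\le\gamma(\eta-\eta_t)(1-r_t)+\tfrac12\gamma^2(r_t-1)^2.
\end{aligned}
$$

Since $r^2/2\le1+(r-1)^2$, the three second-order terms sum to at most $\gamma^2(2+3(r_t-1)^2)$. Adding the three inequalities gives

$$
\frac{\Phi_{t+1}-\Phi_t}{\gamma}\le H(\ell(x;S_t),\eta,u;r_t)-\Big[H(z_t,\eta_t,\lambda_t;r_t)-3\gamma(r_t-1)^2\Big]+2\gamma. \tag{6}
$$

*Step 3: conditional expectations.* Let $\mathbb E_t$ denote expectation given the history before $S_t$ is drawn. Given that history, $r_t$ is a function of $S_t$, and by (5) it lies in $\mathcal W$. By Lemma 1, the first term on the right of (6) has conditional mean at most $L^*+e(a)$.

To bound the bracket from below, take any $r\in\mathcal U$ and put $r'=\min\{r,1/\gamma\}$. Since $1/\gamma\ge1$ and $z_t-\eta_t\le1$,

$$
H(z_t,\eta_t,\lambda_t;r')\ge H(z_t,\eta_t,\lambda_t;r)-(r-r').
$$

Checking the cases $r\le1/\gamma$ and $r>1/\gamma$ separately gives

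$$
(r-r')+3\gamma(r'-1)^2\le3\min\{r,\gamma r^2\}+3\gamma.
$$

By the definition of $r_t$, the bracket in (6) is at least its value at $r'(S_t)$. Using $\mathbb Er=1$ and Lemma 2, its conditional mean is therefore at least

$$
\mathbb E_tH(\ell_{x_t},0,\lambda_t;r)-15\omega-3\gamma.
$$

Take the supremum over $r\in\mathcal U$ and use (4). With $\Delta_t=L_{\lambda_t}(x_t)-L^*\ge0$, we obtain

$$
\mathbb E_t\Phi_{t+1}+\gamma\Delta_t\le\Phi_t+\gamma\big(e(a)+20\omega\big). \tag{7}
$$

*Step 4: summation.* We have $\gamma m=1/\omega$ and $\Phi_1\le1+V(u,\lambda_1)$. Summing (7) gives

$$
\frac1m\sum_{t=1}^m\mathbb E\Delta_t\le K\omega,\qquad \mathbb EV(u,\lambda_t)\le K\quad(1\le t\le m).
$$

Now $\Delta_t\ge L(x_t)-L^*$ and $\Delta_t\ge e(\lambda_t)$. Convexity of $L$ and $e$ gives the first two claims. The third follows from

$$
\frac{\lambda^*}{\bar\lambda}\le\frac1m\sum_t\frac u{\lambda_t}\le2+\frac2m\sum_tV(u,\lambda_t).\qquad∎
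$$

### 3.4 Combining the epochs

Epoch $j$ has length $m_j=2^j$ and average multiplier $\bar\lambda_j$. Apply Lemma 3 to each epoch, conditionally on the earlier ones, with $a_0=1$ and $a_j=\bar\lambda_{j-1}/8$. Let $K_j$ be the resulting random value of $K$. Then $K_0\le23$.

For $j\ge1$, the ratio $u/\lambda_1$ at the start of epoch $j$ satisfies

$$
\frac1{64}\le\frac{\max\{\bar\lambda_{j-1}/8,\ \lambda^*\}}{\min\{1,\ 8\bar\lambda_{j-1}\}}\le1+\frac{\lambda^*}{8\bar\lambda_{j-1}}.
$$

Therefore $V(u,\lambda_1)\le\log64+\lambda^*/(8\bar\lambda_{j-1})$.

Convexity and $e(0)=0$ give $e(a_j)\le e(\bar\lambda_{j-1})/8$. Also $\omega_{m_{j-1}}\le2\omega_{m_j}$. Lemma 3 for epoch $j-1$ now yields

$$
\mathbb EK_j\le21+\log64+\frac{2\,\mathbb EK_{j-1}+2}{8}+\frac{2\,\mathbb EK_{j-1}}8\le26+\tfrac12\mathbb EK_{j-1}.
$$

By induction, $\mathbb EK_j\le52$ for every $j$.

The last complete epoch has length $m>n/4$. Its expected error is at most $52\omega_m\le104\omega_n$. Undoing the normalization proves Theorem 1(a). ∎

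## 4. Lower bounds

We use Le Cam's two-point method. Suppose two instances share a loss and have sample laws $P_0,P_1$. Suppose their optimality gaps sum to at least $\Delta$ at every $x\in X$. Integrating against $\min\{dP_0^n,dP_1^n\}$ shows that, on one of the two instances, any algorithm has expected gap at least

$$
\tfrac12\Delta\big(1-\mathrm{TV}(P_0^n,P_1^n)\big). \tag{8}
$$

Choose $x^0,x^1\in X$ at distance $R$, and put $\xi(x)=\langle x-x^0,x^1-x^0\rangle/R^2$. This function is affine and $1/R$-Lipschitz, and it maps $X$ onto $[0,1]$.

### Proof of Theorems 1(b) and 3(a)

Fix $p\in(0,1]$. Put $\theta=\arcsin\sqrt p\le\frac\pi2\sqrt p$ and

$$
k=\lceil2\theta\sqrt n\rceil\le(\pi+1)\max\{1,\sqrt{np}\}.
$$

Let $p_i=\sin^2(i\theta/k)$ for $0\le i\le k$. Since $h(p_0)=0$ and $p_k=p$, some $i$ has

$$
\delta:=h(p_i)-h(p_{i-1})\ge h(p)/k.
$$

Take $P_0=\mathrm{Ber}(p_{i-1})$ and $P_1=\mathrm{Ber}(p_i)$. Their Hellinger affinity is $\cos(\theta/k)$. Hence

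$$
\mathrm{TV}(P_0^n,P_1^n)\le\sqrt{1-\cos^{2n}(\theta/k)}\le\sqrt n\,\theta/k\le\tfrac12.
$$

Let $q=(h(p_i)+h(p_{i-1}))/2$ and $M_0=\min\{B,GR\}$. For $s\in\{0,1\}$, define

$$
\ell(x;s)=M_0\big[s\,\xi(x)+q(1-\xi(x))\big].
$$

This loss is affine in $x$, is $G$-Lipschitz, and takes values in $[0,B]$. The two objectives are $M_0(q-\delta\xi/2)$ and $M_0(q+\delta\xi/2)$. Their gaps sum to $M_0\delta/2$ everywhere. By (8),

$$
\mathrm{err}_n\ge\frac{M_0\delta}8\ge\frac{M_0}{34}\,h(p)\min\{1,(np)^{-1/2}\}.
$$

Take the supremum over $p$. ∎

### Proof of Theorem 2

Section 6 shows that $\omega_n\le\sqrt{3\rho/n}$. Also, every point of $X$ has gap at most $GR$. The upper bound follows from Theorem 1(a).

For the lower bound, scale so that $GR=1\le B$. If $Z\ge0$ and $\mathbb P(Z>0)\le1/(1+2\rho)$, then its robust expectation is

$$
\mathbb EZ+\sqrt{2\rho\operatorname{Var}Z}. \tag{9}
$$

Indeed, Cauchy–Schwarz shows that (9) is an upper bound, and also that $\operatorname{Var}Z\ge2\rho(\mathbb EZ)^2$. So, unless $Z=0$, the weight $r=1+\sqrt{2\rho/\operatorname{Var}Z}\,(Z-\mathbb EZ)$ is nonnegative and attains (9).

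Set

$$
p_1=\frac1{6\rho},\qquad p_2=\frac1{6\max\{n,\rho\}},\qquad v=\tfrac14\min\{1,B\sqrt{\rho/n}\},
$$

$$
\sigma=\sqrt{2\rho p_1(1-p_1)},\qquad \beta=p_1+\frac\sigma2,\qquad b=\frac v{\sqrt{2\rho p_2(1-p_2)}}.
$$

Then $1/2\le\sigma\le1/\sqrt3$ and $\beta\le1/2$. Since $2\rho p_2(1-p_2)\ge\frac14\min\{1,\rho/n\}$, we also have $b\le B/2$. Therefore the loss

$$
\ell(x;s)=\xi(x)\mathbf 1\{s=1\}+b\,\mathbf 1\{s=2\}+\beta(1-\xi(x)),\qquad s\in\{0,1,2\},
$$

is admissible.

Both $P_0$ and $P_1$ give mass $p_1$ to $s=1$. They give mass $0$ and $p_2$, respectively, to $s=2$. Thus $\mathrm{TV}(P_0^n,P_1^n)\le np_2\le1/6$.

Since $p_1+p_2\le1/(1+2\rho)$, formula (9) applies to the sum of the first two terms of $\ell$. Put $y=\sigma\xi(x)\in[0,\sigma]$. The two objectives are

$$
L^{(0)}=\beta+\frac y2,\qquad L^{(1)}=\beta+p_2b+\Big(\sqrt{y^2-2cyv+v^2}-\frac y2\Big),
$$

where $c=\sqrt{p_1p_2/((1-p_1)(1-p_2))}\le1/5$.

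If $y\ge v/10$, the gap of $L^{(0)}$ is at least $v/20$.

If $y\le v/10$, the term in parentheses is at least $v-cy-y/2\ge0.93v$. At the feasible point $y=v/2$ it is at most $(\sqrt5/2-1/4)v\le0.87v$. So the gap of $L^{(1)}$ is at least $v/20$.

By (8), $\mathrm{err}_n\ge\frac12\cdot\frac v{20}\cdot\frac56=v/48$, as claimed. ∎

## 5. Law-invariant coherent risk measures

### Proof of Theorem 3(b)

Normalize so that $R=1$ and $B,G\le1$. We reduce to a finite-dimensional saddle problem and estimate its gradients by multilevel Monte Carlo. The estimator is that of Blanchet and Glynn [12], truncated as in [1].

**Step 1: empirical approximation.** If $g$ is concave and nondecreasing with $g(0)=0$, then

$$
|g(\hat p)-g(p)|\le\frac{g(p)}p\,|\hat p-p|\qquad(p>0). \tag{10}
$$

Fix $x$. Let $p_z=\mathbb P(\ell_x>z)$, and let $\hat p_z$ be its empirical version from $m$ samples. Then $\mathbb E|\hat p_z-p_z|\le\min\{2p_z,\sqrt{p_z/m}\}$.

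Write $\hat{\mathcal R}_g(x)$ for $\mathcal R_g$ evaluated on the empirical distribution of the losses. Integrating (10) over $z\in[0,1]$ gives

$$
\mathbb E\sup_{g\in\mathcal G}\big|\hat{\mathcal R}_g(x)-\mathcal R_g(\ell_x)\big|\le2\omega_m. \tag{11}
$$

**Step 2: a saddle problem.** Put $\alpha_j=j/m$ for $1\le j\le m$. Let $C_j(x;S_1^k)$ be the empirical CVaR at level $\alpha_j$ on $k$ samples. It corresponds to $g(p)=\min\{1,p/\alpha_j\}$.

The quantity $\hat{\mathcal R}_g$ depends only on the values $g(j/m)$. The piecewise linear interpolant of these values is $\sum_j\mu_j\min\{1,p/\alpha_j\}$, where

$$
\mu_j=j(\delta_j-\delta_{j+1}),\qquad \delta_j=g(j/m)-g((j-1)/m),\qquad \delta_{m+1}=0.
$$

Thus $\mu$ is a probability vector that depends linearly on $g$, and $\hat{\mathcal R}_g=\sum_j\mu_jC_j$.

Let $Y$ be the closure of the set of vectors $y=(\mu_j/\sqrt{\alpha_j})_j$ obtained from $g\in\mathcal G$. It is compact and convex. Define

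$$
F(x,y)=\sum_jy_j\sqrt{\alpha_j}\ \mathbb EC_j(x;S_1^m).
$$

This function is convex in $x$ and linear in $y$. By (11), $|\max_{y\in Y}F(x,y)-L(x)|\le2\omega_m$ for every $x$.

We have $\sum_{j\le i}\mu_j\le g(i/m)\le\omega_m\sqrt i$. Summing over dyadic blocks of indices gives

$$
1\le W:=\max_{y\in Y}\|y\|_1\le\sqrt{2m}\,(J+1)\,\omega_m. \tag{12}
$$

**Step 3: the estimator.** For a vector statistic $A$ of norm at most one, define

$$
D_k=A(S_1^k)-\tfrac12A(S_1^{k/2})-\tfrac12A(S_{k/2+1}^k).
$$

Draw $l\in\{1,\dots,J\}$ with probability $\pi_l=2^{-l}/(1-2^{-J})$, and return $\hat A=A(S_1)+D_{2^l}/\pi_l$.

By telescoping, $\mathbb E\hat A=\mathbb EA(S_1^m)$. The estimator uses at most $m$ samples, and at most $2J$ on average. If $\mathbb E\|D_k\|^2\le\tau^2/k$ for all $k$, then

$$
\mathbb E\|\hat A\|^2\le2+2J\tau^2. \tag{13}
$$

*Gradient in $y$.* Take $A=(\sqrt{\alpha_j}\,C_j)_j$ with the norm $\|\cdot\|_\infty$. We have $\sqrt\alpha\min\{1,p/\alpha\}\le\sqrt p$. So by (10), on $k$ samples, the distance from $A$ to its population value is at most

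$$
\int_{\{z\in[0,1]:\,p_z>0\}}\frac{|\hat p_z-p_z|}{\sqrt{p_z}}\,dz.
$$

By Minkowski's inequality, this has $L^2$ norm at most $k^{-1/2}$. Hence (13) holds with $\tau=1+\sqrt2$.

*Subgradient in $x$.* We use the sign argument of [1]. Consider one level $\alpha$. Sort the $k$ losses in decreasing order, breaking ties with independent uniform labels. Assign weights $c_i\in[0,1]$ greedily in this order, with total $\alpha k$. Then $(\alpha k)^{-1}\sum_ic_i\nabla\ell(x;S_i)$ is a subgradient of the empirical CVaR.

Let $N$ be the total weight on the first half of the sample. On that half, these weights are the greedy weights with total $N$. The half-sample's own weights are the greedy weights with total $\alpha k/2$. Greedy vectors are ordered coordinatewise, so the $\ell_1$ distance between them is $|N-\alpha k/2|$. The second half gives the same distance. Hence

$$
\|D_k\|\le\frac2{\alpha k}\,|N-\alpha k/2|.
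$$

The ranks in the first half form a uniformly random subset of size $k/2$. Its membership indicators are negatively correlated. So $\mathbb EN=\alpha k/2$ and $\operatorname{Var}N\le\frac14\sum_ic_i^2\le\alpha k/4$. This gives $\mathbb E\|D_k\|^2\le1/(\alpha k)$.

Now let $A$ be the mixture of these subgradients with weights $\mu_j=y_j\sqrt{\alpha_j}$. By Minkowski's inequality, (13) holds with $\tau=W$.

**Step 4: mirror descent.** We use the following result of Nemirovski, Juditsky, Lan and Shapiro [13, Section 3].

> Consider a convex–concave problem on compact convex sets $X$ and $Y$. Suppose the sets have 1-strongly convex distance-generating functions with ranges at most $D_X^2$ and $D_Y^2$. Suppose unbiased partial subgradients have second moments at most $\sigma_X^2$ and $\sigma_Y^2$ in the dual norms. Then $T$ steps of stochastic mirror descent give expected duality gap $O((D_X\sigma_X+D_Y\sigma_Y)/\sqrt T)$.

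On $X$ use the Euclidean norm. On $Y$ use the $\ell_1$ norm and the function $\frac{e^2}2(\log m)\|y\|_s^2$, with $s=1+1/\log m$. Then

$$
D_X=O(1),\qquad \sigma_X=O(W\sqrt J),\qquad D_Y=O(W\sqrt J),\qquad \sigma_Y=O(\sqrt J).
$$

Take $T=mJ^4$. By (12), the expected duality gap is $O(WJ/\sqrt T)=O(\omega_m)$. By Step 2, the expected error for $L$ is also $O(\omega_m)$.

The numbers of calls in different steps are independent and lie in $[0,m]$. Their total has mean at most $2mJ^5$. If the total would exceed $4mJ^5$, stop and output any point. By Chernoff's bound, this has probability at most $e^{-2J^5/3}\le m^{-1/2}\le\omega_m$. So stopping adds at most $\omega_m$ to the expected error. ∎

### Proof of Theorem 3(c)

Here $h(p)=\sqrt p$, so $\omega_n=n^{-1/2}$. Put $N=2n$ and

$$
w_i=\sqrt{i/N}-\sqrt{(i-1)/N}\ge\frac1{2\sqrt{iN}},\qquad z=w/\|w\|_2.
$$

Let $X=\prod_{i\le N}[-z_i,z_i]$, and let $S$ be uniform on $\{1,\dots,N\}$. Take $\ell(x;i)=z_i+\varepsilon_ix_i$, where the $\varepsilon_i$ are independent uniform signs. Then $G=1$, $B=R=2$ and $L^*=0$.

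Each index $i$ goes unsampled with probability at least $1/2$. On that event, $\varepsilon_i$ is independent of the output. Since losses are nonnegative, $\mathbb E\ell(\hat x;i)\ge z_i/2$.

The risk $L(x)$ pairs the decreasing weights $w_i$ with the losses in decreasing order. By the rearrangement inequality, $L(x)\ge\sum_iw_i\ell(x;i)$. Therefore

$$
\mathbb EL(\hat x)\ge\tfrac12\|w\|_2\ge\tfrac14\sqrt{(\log N)/N}.
$$

Some fixed choice of signs attains at least this average. ∎

**Remark.** Inequality (11) and the Bernoulli pair of Section 4 show that the minimax error of estimating $\mathcal R(Z)$, for one variable $Z\in[0,B]$, is $\Theta(B\omega_n)$. Thus, for divergence balls with $B\asymp GR$, optimizing in any dimension has the same minimax error as evaluating the objective at one point. Theorem 3(c) shows that this fails for general coherent risk measures.

## 6. Calculation of the examples

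**$\chi^2$ ball.** The constraint is $\mathbb Er^2\le1+2\rho$. Cauchy–Schwarz gives $h(p)\le\sqrt{(1+2\rho)p}$, with equality at $p=1/(1+2\rho)$. Hence

$$
\omega_n=\min\{1,\sqrt{(1+2\rho)/n}\}.
$$

**$\chi^2$ penalty.** Take $\phi=0$ and $\psi=\frac\nu2(r-1)^2$. The same formula holds with $B/\nu$ in place of $\rho$.

**CVaR.** Take $\phi=0$ on $[0,1/\alpha]$ and $\phi=\infty$ elsewhere. Then $h(p)=\min\{1,p/\alpha\}$ and $\omega_n=\min\{1,(\alpha n)^{-1/2}\}$.

**Cressie–Read ball.** For $k>1$ and $c\ge2$, take $\phi(r)=r^k-kr+k-1$ and $\rho=c^k-1$. Hölder's inequality gives $h(p)\le\min\{1,cp^{1/k_*}\}$.

Let $q$ be half of this bound. If $q\le p$, then $h(p)\ge q$ trivially. Otherwise the density of $\mathrm{Ber}(q)$ with respect to $\mathrm{Ber}(p)$ has $k$th moment at most $(c/2)^k+1\le c^k$, so again $h(p)\ge q$. Maximizing in (2) gives, within a factor of two,

$$
\omega_n\asymp\min\big\{1,\ (c^{k_*}/n)^{1/\max\{2,k_*\}}\big\}.
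$$

**KL ball.** The divergence of $\mathrm{Ber}(q)$ from $\mathrm{Ber}(p)$ is at least $q\log(1/p)-\log2$. It equals $q\log(1/p)+o(1)$ as $p,q\to0$. Hence $h(p)\sim\rho/\log(1/p)$ as $p\to0$. Values $p\ge(\log n)^4/n$ contribute at most $(\log n)^{-2}$ to (2). So $\omega_n\sim\rho/\log n$.

**Mean upper semideviation.** Let $\mathcal R(Z)=\mathbb EZ+c\|(Z-\mathbb EZ)_+\|_k$ with $0<c\le1$. Then $h(p)=p+c(1-p)p^{1/k}$. For fixed $c$ and $k$, this gives $\omega_n\asymp n^{-1/\max\{2,k\}}$.
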